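\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=25mm]{geometry}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RNF}{\mathbf{RNF}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Relaxation Normal Form of Braids is Quasi-Geodesic and Asynchronously Automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relaxation normal form of a braid is obtained by untangling its lamination, always at the rightmost bigon. Jugé proved that this normal form is regular. We prove that it is asynchronously left automatic for every number $n$ of strands, and synchronously left automatic once its letters are grouped into bounded blocks. We also prove that a product of $k$ Artin generators has a normal form with at most $127nk$ letters, and that this bound is optimal up to an absolute constant. In contrast, greedy relaxation may need exponentially many steps when $n \geq 7$, which disproves a conjecture of Wiest.
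\end{abstract}

\section{Introduction}

A braid with $n$ strands deforms a standard family of curves in the punctured plane, and it can be recovered from the resulting \emph{lamination}. A \emph{relaxation algorithm} moves the punctures so as to simplify this lamination, until the standard family reappears. The list of moves spells a word for the braid. Such algorithms are easy to define, but their output is hard to control. A product of $k$ generators may have a lamination with exponentially many crossings with the real axis, and a move may remove only two of them.

Two questions therefore arise. Is the output \emph{short}, that is, of length linear in $k$? And is it \emph{automatic}, in the sense that finite automata can recognize it and check multiplication by a generator~\cite{ECHLPT}?

Wiest~\cite{W02} conjectured that the greedy algorithm, which always makes the most profitable move, has short output, and he proved this for a version of the algorithm on three strands. Dynnikov and Wiest~\cite{DW} designed an algorithm whose output is short for a modified length, in which powers of half-twists have logarithmic cost. Bressaud~\cite{Bressaud} obtained an asynchronously automatic normal form from another kind of diagram. Train track splitting sequences are quasi-geodesics, by work of Hamenstädt~\cite{Ham} and of Masur, Mosher and Schleimer~\cite{MMS}, with constants that depend on the surface. The difficulty of applying the coarse geometry of mapping class groups to specific relaxation algorithms is discussed in~\cite[Section~4]{W11}.

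We study the \emph{relaxation normal form}, which comes from the right-relaxation algorithm considered by Caruso~\cite{Caruso}. The main theorem of Jugé~\cite{Juge} is that this normal form is regular. Jugé also showed that it is synchronously biautomatic for $n \leq 3$ and, by a computation, asynchronously left automatic for $n=4$. For $n \geq 4$, he showed that it is neither synchronously left automatic nor asynchronously right automatic. He left open whether it is asynchronously left automatic for $n \geq 5$, and whether its words are short. He also asked for a natural algorithm whose normal form is regular, short and automatic (synchronously if possible) for all $n$. We know of no later answer to these questions.

We prove that the relaxation normal form has all these properties. It is asynchronously left automatic for every $n$, with fellow traveller constant $6n+2$ (Theorem~\ref{thm:automatic}). A product of $k$ Artin generators has a normal form with at most $127nk$ letters (Theorem~\ref{thm:short}). The structure becomes synchronous when letters are suitably grouped (Theorem~\ref{thm:sync}).

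Our method owes much to Mosher's automatic structure on mapping class groups~\cite{Mosher,Guide}. From it we take two ideas: combing an arc system along a fixed path, and measuring time by blocks of moves whose number changes only additively under a generator. Our \emph{phrases} are a version of his Dehn twist blocks. Shrinking a real half-line from the right is also the principle of~\cite{DW}, and our \emph{records} are the corners of the unicorn arcs of~\cite{Hatcher,HPW}. What is new is the link between these objects and right-relaxation, together with a count of blocks whose constants do not depend on $n$. We use Jugé's regularity theorem and do not reprove it.

Section~\ref{sec:ideas} introduces the objects and derives the two main theorems from four propositions, which are proved in section~\ref{sec:proofs}. Section~\ref{sec:sync} deals with synchronization. Section~\ref{sec:sharp} shows that the factor $n$ in the length bound is necessary. Section~\ref{sec:variants} turns to variants of the algorithm and disproves Wiest's conjecture.

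\section{The Relaxation Normal Form is Short and Automatic: Key Ideas}
\label{sec:ideas}

\subsection{Braids, Laminations and Relaxation}

We follow the conventions of~\cite{Juge}. The plane $\CC$ has a \emph{fixed puncture} $p_0=-1$ and \emph{mobile punctures} $p_1<\dots<p_n$ in $(-1,1)$, with $n \geq 2$. The group $B_n$ consists of the isotopy classes of orientation-preserving homeomorphisms that permute the mobile punctures and fix $(-\infty,-1]$ and $[1,+\infty)$ pointwise. It acts on the right. We write $|\beta|$ for the length of $\beta$ in the Artin generators $\sigma_i^{\pm1}$, and $\varepsilon$ for the trivial braid.

Any motion of $n$ distinct points of $\CC$ that starts and ends on $\RR$ traces a braid. If a single point moves, through the upper or the lower half-plane, we obtain a \emph{sliding braid}, namely $(\sigma_k \cdots \sigma_{\ell-1})^{\pm1}$ or $(\sigma_k^{-1} \cdots \sigma_{\ell-1}^{-1})^{\pm1}$ with $k \leq \ell$. Let $\dist(\alpha,\beta)$ be the least number of sliding braids whose product is $\alpha^{-1}\beta$. This distance is left-invariant.

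\begin{definition}[Laminations, arcs and caps]
The \emph{trivial lamination} consists of circles $\calL_0,\dots,\calL_n$ centred at $-1$, of radii less than $2$, where $\calL_j$ encloses exactly the punctures $p_0,\dots,p_j$. A \emph{lamination of $\beta$} is its image $\calL$ under a homeomorphism representing $\beta$, taken transverse to $\RR$. The \emph{norm} of $\calL$ is the number of crossings of its curves with $\RR$. The lamination is \emph{tight} if its norm is minimal among the laminations of $\beta$.

The real axis cuts the curves into upper and lower \emph{arcs}. An arc \emph{covers} the real points between its endpoints. It is a \emph{bigon} if it covers no crossing, and a \emph{cap} of a puncture $p$ if it covers $p$ and no other puncture.
\end{definition}

A lamination is tight if and only if each of its arcs covers a puncture. A non-trivial tight lamination has a mobile puncture covered by a bigon, and no mobile puncture is covered by two bigons~\cite[Corollary~3.2 and Lemma~2.8]{Juge}.

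\begin{definition}[Relaxation normal form]
Let $\calL$ be a non-trivial tight lamination, and let $p$ be its rightmost puncture covered by a bigon $B$. A \emph{relaxation step} slides $p$ along the arc that continues $B$ at its right endpoint, or along the arc at its left endpoint if the former covers $-1$. The puncture lands next to the far end of that arc, without touching the curves. The lamination is then tightened.

Starting from $\beta_0=\beta$, these steps produce braids $\beta_s=\beta_{s-1}\alpha_s$, where the $\alpha_s$ are sliding braids, until $\beta_N=\varepsilon$. The \emph{relaxation normal form} of $\beta$ is the word $\RNF(\beta)=\alpha_N^{-1}\cdot\ldots\cdot\alpha_1^{-1}$, of length $|\RNF(\beta)|=N$. Its prefixes represent the braids $\beta_s$.
\end{definition}

We need two further results from~\cite{Juge}.

\begin{theorem}[{\cite[Theorems~2.15 and~2.16]{Juge}}]
\label{thm:regular}
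The language $\RNF(B_n)$ is regular and prefix-closed.
\end{theorem}

\begin{lemma}[{\cite[Lemma~3.3 and proof of Lemma~3.4]{Juge}}]
\label{lem:step}
In a relaxation step, suppose that $B$ is a lower arc; the other case is symmetric.
\begin{enumerate}[(i)]
\item No arc has its left endpoint to the right of the left endpoint of $B$.
\item The caps of $p$ are nested lower arcs. Their endpoints are consecutive crossings, and each of these is the right endpoint of an upper arc.
\item Once $p$ has slid, pushing these caps across $\RR$ gives a tight lamination. Each cap merges with its two adjacent arcs, and the other arcs are unchanged.
\end{enumerate}
\end{lemma}

We use automaticity in its fellow traveller form; see~\cite[Theorems~2.3.5 and~7.2.8]{ECHLPT} and~\cite[Theorem~4.2]{Juge}.

\begin{definition}[Left automaticity]
Consider a regular normal form. Given a braid $\beta$ and a generator $\sigma=\sigma_i^{\pm1}$, let $a_k$ and $b_k$ be the braids represented by the first $k$ letters of the normal forms of $\beta$ and of $\sigma\beta$; both sequences are eventually constant. The normal form is \emph{asynchronously left automatic}, with constant $K$, if one can always increase $k$ and $\ell$ from $0$ to their final values, one unit at a time, while keeping $\dist(\sigma a_k,b_\ell)\leq K$. It is \emph{synchronously left automatic} if $\dist(\sigma a_k,b_k)$ is bounded independently of $\beta$ and $k$.
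\end{definition}

The departure function required in~\cite[Theorem~7.2.8]{ECHLPT} exists for every regular normal form. Indeed, a factor of a normal word is determined by the braid it represents and the two states between which it is read.

\subsection{Tethers and Rays}

The first idea is to leave the curves in place during the relaxation, and to watch only the punctures move. Time is measured by a real parameter $x$ that decreases from $+\infty$ to $-1$. We always take $x$ \emph{generic}, meaning outside a finite set that depends on the braids considered.

Fix a tight lamination $\calL$ of $\beta$. For $1\leq s\leq N$, let the \emph{cut point} $x_s$ be a real point immediately to the left of the caps removed at step $s$. Put $x_0=+\infty$ and $x_{N+1}=-1$. We will see that $x_0>x_1>\dots>x_{N+1}$. We write $s(x)$ for the index $s$ such that $x_{s+1}<x<x_s$.

\begin{definition}[Zones and tethers]
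For $1\leq j\leq n$, the \emph{zone} $Z_j$ is the open annulus between $\calL_{j-1}$ and $\calL_j$. It contains one mobile puncture, denoted by $q_j$. A \emph{tether} of $q_j$ at $x$ is a path in $Z_j$ that starts at $q_j$ and stops when it first meets the half-line $(-\infty,x]$, at a point other than $x$. It is constant if $q_j<x$.

A \emph{tether system} $\bt$ at $x$ consists of one tether for each $j$. Since the zones are disjoint, moving the punctures along $\bt$ traces a braid $\mu(\bt)$, which does not depend on their speeds.
\end{definition}

\begin{proposition}
\label{pro:tether}
Every tether system $\bt$ at $x$ satisfies $\dist(\beta_{s(x)},\beta\mu(\bt))\leq 3n$.
\end{proposition}

The laminations of $\beta$ and $\sigma\beta$ differ in a single curve, and this allows us to give them almost the same tethers.

\begin{proposition}
\label{pro:common}
Let $\sigma=\sigma_i^{\pm1}$. There is an increasing homeomorphism $\varphi$ of $(-1,+\infty)$ with the following property. For every generic $x$, there are tether systems $\bt$ for $\beta$ at $x$ and $\bt'$ for $\sigma\beta$ at $\varphi(x)$ such that $\dist(\mu(\bt),\mu(\bt'))\leq1$.
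\end{proposition}

These tethers will follow certain arcs. Cut the Riemann sphere along $[-\infty,-1]$. The result is a closed disk $S$, whose boundary consists of $-1$, $\infty$, an \emph{upper bank} and a \emph{lower bank}. The \emph{axis} of $S$ is $[-1,+\infty]$. Its \emph{marked points} are $-1$, $\infty$ and the mobile punctures. Isotopies of $S$ fix the marked points, but may move points along the banks.

\begin{definition}[Ray systems]
A \emph{ray} is a simple path in $S$ from a mobile puncture to a bank, which otherwise avoids the marked points and the boundary. A \emph{ray system} is a finite family of rays, disjoint except at their initial points, with at least one ray at each mobile puncture. It is \emph{tight} if it is transverse to the axis, and no subpath of a ray bounds, together with a segment of the axis, a disk that has no marked point outside its two corners.

The system $\Gamma_\varepsilon$ consists of the upper and lower half-circles $u_j$ and $d_j$ centred at $-1$ and starting at $p_j$, for $1\leq j\leq n$. We write $\Gamma_\beta$ for a tight system isotopic to its image under $\beta$, and we keep the names $u_j$ and $d_j$ for its rays.
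\end{definition}

We use the classical fact that every such system is isotopic to a tight one, and that two isotopic tight systems are related by an isotopy preserving the axis; see~\cite{FGRRW} and~\cite[Section~1.2]{FM}. A subsystem of a tight system is tight.

\subsection{Gaps and Phrases}

Multiplication by one generator may change the length of the normal form by a factor close to $3/2$~\cite[Lemma~4.3]{Juge}. The second idea is to control this length by a quantity that changes only by an additive constant.

Let $\Gamma$ be a tight ray system. Cutting $S$ along $\Gamma$ gives disks, which we call \emph{regions}. Each ray has two \emph{sides}, each lying on the boundary of a region.

\begin{definition}[Gaps and sources]
The points of $\Gamma$ cut the axis into segments called \emph{gaps}. A gap is \emph{earlier} than another if it lies to its left. By tightness, a gap with no marked endpoint joins two distinct sides of a region. This unordered pair of sides is its \emph{type}. Gaps of the same type are parallel: any two of them bound a rectangle in their region, and every gap inside this rectangle has the same type.

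A gap $g$ cuts its region into an upper and a lower part, named after the half-plane from which they touch $g$. The \emph{upper source} of $g$ is the nearest gap to $g$ among the earlier gaps of the same type in the upper part, if there is one. The \emph{lower source} is defined likewise. We call $g$
\begin{itemize}
\item \emph{special} if it has no source, i.e.\ it has a marked endpoint or is the first of its type;
\item \emph{forced} if it has exactly one source;
\item \emph{free} if it has two sources.
\end{itemize}
Forced and free gaps are called \emph{ordinary}.
\end{definition}

\begin{definition}[Phrases]
An \emph{upper phrase} is a sequence $P$ of consecutive gaps that all have an upper source, and such that the source of each forced gap of $P$ lies outside $P$. \emph{Lower phrases} are defined likewise. We write $\Phi(\Gamma)$ for the least number of phrases in a partition of the ordinary gaps of $\Gamma$.
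\end{definition}

A single ordinary gap is a phrase, so $\Phi(\Gamma)$ is well defined. Informally, during a phrase the axis runs beside an earlier part of itself, for at most one turn of a spiral.

\begin{proposition}
\label{pro:count}
Every braid satisfies $|\RNF(\beta)|\leq 2n\,\Phi(\Gamma_\beta)+7n$.
\end{proposition}

\begin{proposition}
\label{pro:lipschitz}
For $\sigma=\sigma_i^{\pm1}$, we have $|\Phi(\Gamma_{\sigma\beta})-\Phi(\Gamma_\beta)|\leq60$.
\end{proposition}

The four propositions give our main results.

\begin{theorem}
\label{thm:automatic}
For every $n\geq2$, the relaxation normal form is asynchronously left automatic, with constant $6n+2$.
\end{theorem}

\begin{proof}
Use primes for the data attached to $\beta'=\sigma\beta$. Propositions~\ref{pro:tether} and~\ref{pro:common} give
\begin{equation}
\label{eq:travel}
\dist\bigl(\sigma\beta_{s(x)},\,\beta'_{s'(\varphi(x))}\bigr)\leq 6n+1 .
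\end{equation}
As $x$ increases from $-1$ to $+\infty$, the braids $\beta_{s(x)}$ and $\beta'_{s'(\varphi(x))}$ run through the prefixes of the two normal forms in order. If both change at the same value of $x$, we change them one after the other, which costs at most one more sliding braid. Regularity is Theorem~\ref{thm:regular}.
\end{proof}

\begin{theorem}
\label{thm:short}
For every $n\geq2$ and every $\beta\in B_n$, we have
\[|\RNF(\beta)|\leq127\,n\,|\beta| .\]
Moreover, relaxation normal words are uniform quasi-geodesics: there is a constant $C_n$ such that a factor of a normal word that represents $\gamma$ has at most $127n|\gamma|+C_n$ letters.
\end{theorem}

\begin{proof}
All gaps of $\Gamma_\varepsilon$ are special, so Proposition~\ref{pro:lipschitz} gives $\Phi(\Gamma_\beta)\leq60|\beta|$. Proposition~\ref{pro:count} then gives $|\RNF(\beta)|\leq120n|\beta|+7n$. This proves the first claim, which is trivial for $\beta=\varepsilon$. If $\mathbf v$ is a factor of a normal word, Theorem~\ref{thm:regular} provides a word $\mathbf u$, of length bounded in terms of $n$, such that $\mathbf u\mathbf v$ is normal. We apply the first claim to $\mathbf u\mathbf v$.
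\end{proof}

\section{The Relaxation Normal Form is Short and Automatic: Rigorous Proofs}
\label{sec:proofs}

\subsection{Trajectories and Rays}

Let $\calL^s$ be the tight lamination obtained after $s$ steps, so that $\calL^0=\calL$. Step $s$ moves a puncture along a path $\gamma_s$ in a half-plane. It then applies a homeomorphism $\tau_s$ that pushes the former caps of that puncture across $\RR$. Lemma~\ref{lem:step} has three consequences.
\begin{enumerate}[(a)]
\item Every arc of $\calL^{s-1}$ other than these caps, and every arc of $\calL^s$, has its left endpoint to the left of $x_s$. In particular $x_{s+1}<x_s$.
\item The path $\gamma_s$ starts to the right of $x_s$ and ends to the left of $x_s$.
\item We may take $\tau_s$ isotopic to the identity through homeomorphisms that fix $(-\infty,x_s]$, the punctures of $\calL^s$ and the crossings of $\calL^s$.
\end{enumerate}

The map $f_s=\tau_s\circ\dots\circ\tau_1$ sends the curves of $\calL$ to those of $\calL^s$. For $r\leq s$, a puncture of $\calL^s$ either is a puncture of $\calL^r$, or has landed after step $r$ and so lies to the left of $x_r$. Hence $f_s$ is isotopic to the identity relative to $(-\infty,x_s]$ and to the punctures of $\calL^s$.

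It follows that the path $f_{s-1}^{-1}(\gamma_s)$ has the same endpoints as $\gamma_s$ and traces the same braid $\alpha_s$. It lies in a zone of the original lamination $\calL$, and its interior avoids $(-\infty,x_{s-1}]$. The \emph{trajectory} of $q_j$ up to time $s$ is the concatenation of those paths $f_{r-1}^{-1}(\gamma_r)$, with $r\leq s$, that lie in $Z_j$. Together, these trajectories trace the braid $\beta^{-1}\beta_s$.

\begin{lemma}
\label{lem:trajectory}
Let $s=s(x)$. The trajectories up to time $s$ extend to a tether system $\bt^\circ$ at $x$ with $\dist(\beta_s,\beta\mu(\bt^\circ))\leq n$. Moreover, for each $j$, one of the following holds:
\begin{enumerate}[(i)]
\item the trajectory of $q_j$ up to time $s$, or up to time $s+1$, is a tether at $x$;
\item $q_j$ has a tether at $x$ that arrives from above, and another that arrives from below.
\end{enumerate}
\end{lemma}

\begin{proof}
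By (b), every piece of a trajectory up to time $s$ starts to the right of $x$. Hence the trajectory meets $(-\infty,x]$ at most at its final point $p$. If $p<x$, it is a tether.

Suppose that $p>x$. If $p$ is the puncture moved at step $s+1$, we append $f_s^{-1}(\gamma_{s+1})$, which ends to the left of $x_{s+1}$, and (i) holds. Otherwise, $p$ lies to the right of the caps removed at step $s+1$, if there are any. Consider the upper and the lower arc of $\calL^s$ through the first crossing to the right of $p$. By (a), both have their left endpoints to the left of $x_{s+1}$; this is also true when $s=N$. Slide $p$ along either arc and apply $f_s^{-1}$ to the path. This extends the trajectory to a tether that arrives from the chosen half-plane, so (ii) holds.

Perform these extensions one at a time. The isotopy from $f_s$ to the identity fixes all their endpoints and all the other punctures, so each extension traces a sliding braid.
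\end{proof}

We call \emph{chords} of $Z_j$ the components of $Z_j\cap(-1,1)$. Viewed in $S$, the zone $Z_j$ is a disk bounded by two curves of $\calL$ and a segment of each bank. Every chord separates this disk.

\begin{lemma}
\label{lem:rays}
The tight system $\Gamma_\beta$ can be drawn so that $u_j$ and $d_j$ lie in $Z_j$, and so that, after its initial point, each of them meets exactly the chords that separate $q_j$ from its bank, once each. Every chord of $Z_j$ that does not contain $q_j$ is then crossed by $u_j$ or by $d_j$.
\end{lemma}

\begin{proof}
The chords cut $Z_j$ into smaller disks arranged in a tree. Draw the two rays along shortest routes in this tree, side by side as long as the routes agree. Since $Z_j$ contains a single puncture, these rays are in the required isotopy class.

Suppose that a subpath of a ray and a real segment bound a disk forbidden by tightness. A curve of $\calL$ that entered this disk would have to leave through the same segment, contradicting the tightness of $\calL$. Hence the segment lies in one chord, which the ray meets twice. This is impossible, so the system is tight.

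Finally, let $J$ be a chord with $q_j\notin J$. If $J$ joins the two curves, it separates $q_j$ from one bank. If both its ends are on the same curve, it cuts off a disk away from the banks, and this disk contains $q_j$ because $\calL$ is tight.
\end{proof}

From now on, $\Gamma_\beta$ is drawn in this way.

\begin{lemma}
\label{lem:subsystem}
Let $\sigma=\sigma_i^{\pm1}$. By deleting two rays from each of $\Gamma_\beta$ and $\Gamma_{\sigma\beta}$, we can obtain isotopic ray systems $\Gamma_0$ and $\Gamma_0'$, in which all mobile punctures but one have a ray to the upper bank. In each system, the deleted rays lie in one region, which has at most eight sides and four marked points on its boundary.
\end{lemma}

\begin{proof}
Since $\Gamma_{\sigma\beta}$ is the image of $\Gamma_\sigma$ under $\beta$, it suffices to treat $\beta=\varepsilon$. Suppose that the half-twist $\sigma$ takes $p_i$ over $p_{i+1}$; the other case is symmetric. Up to isotopy, it sends $u_i$ to $u_{i+1}$ and $d_{i+1}$ to $d_i$, and it fixes $u_j$ and $d_j$ for $j\neq i,i+1$. We take $\Gamma_0=\Gamma_\varepsilon\setminus\{u_i,d_{i+1}\}$. The region in question has as sides both sides of $u_{i+1}$ and of $d_i$, and one side of each of $u_{i-1},d_{i-1},u_{i+2},d_{i+2}$ when these exist. Its marked points are $p_{i-1},\dots,p_{i+2}$, where $p_{n+1}$ stands for $\infty$.
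\end{proof}

\subsection{Proving Propositions~\ref{pro:tether} and~\ref{pro:common}}

\begin{proof}[Proof of Proposition~\ref{pro:tether}]
By Lemma~\ref{lem:trajectory}, it suffices to prove that $\mu(\bt^\circ)^{-1}\mu(\bt)$ is a product of at most $2n$ sliding braids. This braid is traced by moving each point backwards along $\bt^\circ$ and then forwards along $\bt$. The zones are disjoint, so we may move the points one at a time.

While one point moves, the others rest on $(-\infty,x)$. The interior of its path lies in the simply connected domain $\CC\setminus(-\infty,x]$. The path can therefore be deformed, within that domain, into two half-plane paths that meet at a point of $(x,+\infty)$. Each of them traces a sliding braid.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:common}]
The systems of Lemma~\ref{lem:subsystem} are tight and isotopic. Hence there is an axis-preserving isotopy $(\varphi_\theta)_{0\leq\theta\leq1}$ of $S$, starting at the identity, with $\varphi_1(\Gamma_0)=\Gamma_0'$. Let $\varphi$ be the restriction of $\varphi_1$ to the axis.

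Choose one ray of $\Gamma_0$ at each puncture, all but one of them ending on the upper bank. Following these rays until they meet $(-\infty,x]$ gives a tether system $\bt$ for $\beta$ at $x$. Its image $\bt'=\varphi_1(\bt)$ follows rays of $\Gamma_{\sigma\beta}$, so it is a tether system for $\sigma\beta$ at $\varphi(x)$.

The homotopy $\varphi_\theta(\bt)$ shows that $\mu(\bt)^{-1}\mu(\bt')$ is traced by the final points of $\bt$ under the isotopy. Here we regard the banks as lying slightly above and below $\RR$. The points on the axis keep their order, and so do those on the upper bank. At most one point lies on the lower bank, and it may pass under some of the latter. This motion traces a sliding braid.
\end{proof}

\subsection{Proving Proposition~\ref{pro:count}}

We bound the number of steps by a number of crossings, which we then bound using phrases.

\begin{definition}[Records]
A \emph{record} of a ray is a point $z$, other than its initial point, at which it crosses the axis, and such that the part of the ray before $z$ meets the axis only to the right of $z$.
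\end{definition}

\begin{lemma}
\label{lem:landing}
Suppose that a tether of $q_j$ at $x$ ends on a chord $J$ with $q_j\notin J$. Let $r\in\{u_j,d_j\}$ be a ray that crosses $J$. Then every chord met by $r$ before $J$ contains a point to the right of $x$, and $r\cap J$ is a record. If $x\notin J$, the tether and $r$ reach $J$ from the same half-plane.
\end{lemma}

\begin{proof}
A chord $J'$ met by $r$ before $J$ either contains $q_j$ or separates $q_j$ from $J$ in the disk $Z_j\subset S$. Hence the tether meets $J'$ before its end, at a point to the right of $x$. The intervals $J$ and $J'$ are disjoint, and $J$ contains a point to the left of $x$. So $J'$ lies to the right of $J$, and $r\cap J$ is a record. If $x\notin J$, neither path meets $J$ before the point considered, so both arrive from the component of $Z_j\setminus J$ that contains $q_j$.
\end{proof}

\begin{lemma}
\label{lem:records}
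The rays of $\Gamma_\beta$ have at least $|\RNF(\beta)|$ records in total.
\end{lemma}

\begin{proof}
Suppose that step $s$ moves the puncture of $Z_j$. The left endpoint of a cap lies between the two ends of $\gamma_s$, and it is a crossing of $\calL$. Hence each move of this puncture lands on a chord of $Z_j$ strictly to the left of the chord where it started. Distinct steps therefore land on distinct chords, none of which contains a puncture of $\calL$. The trajectory of $q_j$ up to time $s$ is a tether at a point just to the left of $x_s$. By Lemmas~\ref{lem:rays} and~\ref{lem:landing}, its landing chord contains a record.
\end{proof}

\begin{lemma}
\label{lem:onerecord}
Each ray has at most one record among the right endpoints of the gaps of a phrase. No record is the right endpoint of a free gap.
\end{lemma}

\begin{proof}
Let $z$ be a record of a ray $r$, and let $g$ be the gap with right endpoint $z$. If $g$ had two sources, they would meet $r$ before and after $z$, at points smaller than $z$. So $g$ is not free.

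Suppose that $g$ lies in a phrase $P$, and that a record $z'<z$ of $r$ is the right endpoint of another gap of $P$. The gap $g$ is forced, so its source $\bar g$ is earlier than $P$. Let $\bar z$ be the endpoint of $\bar g$ that corresponds to $z$. Then $\bar z<z'<z$. Since $z$ and $z'$ are records, $r$ visits $z$, $z'$ and $\bar z$ in this order. Thus one of the two gaps at $z'$ lies strictly inside the rectangle between $g$ and $\bar g$. This gap is earlier than $g$ and has the same type, contradicting the choice of $\bar g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:count}]
The system $\Gamma_\beta$ has two regions with two sides, each containing at most one type of gap. It has $n-1$ regions with four sides, each containing at most five types, because gaps do not cross. At most $2n+2$ gaps have a marked endpoint. Hence there are at most $2+5(n-1)+2n+2<7n$ special gaps.

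Every record is the right endpoint of a gap. By Lemma~\ref{lem:onerecord}, the $2n$ rays have at most $2n\,\Phi(\Gamma_\beta)+7n$ records. We conclude by Lemma~\ref{lem:records}.
\end{proof}

\subsection{Proving Proposition~\ref{pro:lipschitz}}

We study the effect of adding one ray. Let $\Gamma$ and $\Gamma^+=\Gamma\cup\{e\}$ be tight ray systems. The ray $e$ cuts a region $V$ of $\Gamma$ into two regions $V_1$ and $V_2$, and each side of $V$ belongs to one of them. By tightness, a gap of $\Gamma$ crosses $e$ at most once. It therefore consists of one or two gaps of $\Gamma^+$, which we call its \emph{pieces}. If it has a type, this type determines whether it crosses $e$.

\begin{lemma}
\label{lem:pieces}
A gap $g$ of $\Gamma$ has an upper source if and only if all its pieces have one. In that case, the upper sources of its pieces are the pieces of its upper source. The same holds for lower sources.
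\end{lemma}

\begin{proof}
This is clear if $g$ has a marked endpoint or does not cross $e$. Otherwise, let $g$ cross $e$ at $z$, with pieces $g_1\subset V_1$ and $g_2\subset V_2$.

Suppose that $g$ has an upper source $\bar g$. The ray $e$ cuts the rectangle between $g$ and $\bar g$ into two rectangles. Every gap of $\Gamma^+$ inside them is a piece of a gap later than $g$. So the pieces of $\bar g$ are the upper sources of $g_1$ and $g_2$.

Conversely, suppose that $g_1$ and $g_2$ have upper sources $\bar g_1$ and $\bar g_2$, with endpoints $z_1$ and $z_2$ on $e$. Both points are smaller than $z$, and they lie in the same component of $e\setminus\{z\}$. If $z_1$ were strictly between $z$ and $z_2$ on $e$, the gap of $V_2$ at $z_1$ would lie between $g_2$ and $\bar g_2$ and be earlier than $g_2$. This is impossible, and so is the symmetric situation. Thus $z_1=z_2$, and $\bar g_1\cup\bar g_2$ is an earlier gap of the type of $g$, in the upper part of $V$.
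\end{proof}

\begin{lemma}
\label{lem:addray}
If $\kappa$ special gaps of $\Gamma$ cross $e$, then $\Phi(\Gamma)\leq\Phi(\Gamma^+)\leq\Phi(\Gamma)+2\kappa$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pieces}, the pieces of an ordinary gap are ordinary, and such a gap is forced if and only if one of its pieces is forced. The same lemma then shows that the pieces of the gaps of a phrase of $\Gamma$ form a phrase of $\Gamma^+$. The remaining ordinary gaps of $\Gamma^+$ are pieces of special gaps that cross $e$, and we make each of them a phrase. This proves the second inequality.

For the first one, note that \emph{the source of a forced gap is never free}. Indeed, the earlier gaps of the same type all lie on one side of the forced gap, and its source is the nearest of them.

Define the \emph{key} of an ordinary gap of $\Gamma$ to be its leftmost forced piece if it has one, and its leftmost piece otherwise. Given a phrase $P$ of $\Gamma^+$, say an upper one, let $P^*$ be the set of ordinary gaps of $\Gamma$ whose key is in $P$. As $P$ runs over a partition of the ordinary gaps of $\Gamma^+$, the non-empty sets $P^*$ partition those of $\Gamma$. It remains to check that they are phrases.

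First, every $g\in P^*$ has an upper source. This is clear if $g$ is free. If $g$ is forced, its key is a forced gap of $P$, so neither the key nor $g$ has a lower source.

Second, a gap of $\Gamma$ that lies between two members of $P^*$ has all its pieces in $P$. It is ordinary by Lemma~\ref{lem:pieces}, so it belongs to $P^*$. Thus the members of $P^*$ are consecutive.

Third, let $g\in P^*$ be forced, with key $k$ and source $\bar g$, and suppose that $\bar g\in P^*$. The source $\bar k$ of $k$ is a piece of $\bar g$, and it is earlier than $P$. It is ordinary because $\bar g$ is, and it is not free, so it is forced. The key of $\bar g$ is therefore $\bar k$ or an earlier piece. So this key is not in $P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:lipschitz}]
We pass from the system $\Gamma_0$ of Lemma~\ref{lem:subsystem} to $\Gamma_\beta$ by adding two rays in turn. Each added ray $e$ cuts a region with at most eight sides and four marked points. At most eight gaps of this region have a marked endpoint.

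List the types of the other gaps that cross $e$, in their order along $e$. From one type to the next, the side in $V_1$ or the side in $V_2$ moves forward, and neither moves back. With at most eight sides in total, there are at most seven types. Hence $\kappa\leq15$, and Lemma~\ref{lem:addray} gives
\[\Phi(\Gamma_0)\leq\Phi(\Gamma_\beta)\leq\Phi(\Gamma_0)+60 .\]
The same bounds hold for $\Gamma_0'$ and $\Gamma_{\sigma\beta}$, and $\Phi(\Gamma'_0)=\Phi(\Gamma_0)$.
\end{proof}

\section{The Relaxation Normal Form Can Be Synchronized}
\label{sec:sync}

For $n\geq4$, the relaxation normal form is not synchronously left automatic~\cite[Corollary~4.4]{Juge}. We show that it is enough to read the same words at a different pace. As in~\cite{Guide}, the pace is set by counting blocks, which here are phrases.

\begin{definition}[Ticks]
Partition the ordinary gaps of $\Gamma_\beta$ from left to right, making each phrase as long as possible. A \emph{tick} is a special gap, or the first forced gap of one of these phrases. Let $c_\beta(x)$ be the number of ticks contained in $[-1,x]$.

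Let also $\omega_\beta(x)=\beta\mu(\bt_x)$, where $\bt_x$ is the tether system at $x$ that follows $u_1,\dots,u_n$.
\end{definition}

For large $x$ we have $\omega_\beta(x)=\beta$. For $x$ close to $-1$, the tethers are the whole rays. An isotopy of the plane from the identity to a representative of $\beta$ then shows that $\omega_\beta(x)$ is the braid $\omega_0$ traced along the upper rays of $\Gamma_\varepsilon$, which does not depend on $\beta$.

In between, $\omega_\beta(x)$ changes only when $x$ passes a point $z$ that is a puncture $q_j$ or a record of some $u_j$. When $x$ decreases past $z$, the final point of one tether, which is the rightmost of the $n$ final points, travels through $\CC\setminus(-\infty,z]$ to a new position. Hence $\omega_\beta$ is multiplied by a sliding braid. This braid is determined by the rank of the new position among the final points, and by the half-plane from which it is reached.

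\begin{lemma}
\label{lem:clock}
With $\sigma$ and $\varphi$ as in the proof of Proposition~\ref{pro:common}, the difference $|c_\beta(x)-c_{\sigma\beta}(\varphi(x))|$ is bounded in terms of $n$.
\end{lemma}

\begin{proof}
Let $\Phi(\Gamma,x)$ be the least number of phrases that partition the ordinary gaps contained in $[-1,x]$. The proof of Lemma~\ref{lem:addray} applies to these numbers, with one more phrase in the upper bound for a piece of the gap that contains $x$. Hence $|\Phi(\Gamma_\beta,x)-\Phi(\Gamma_{\sigma\beta},\varphi(x))|\leq62$.

Consecutive gaps of a phrase form a phrase, so the left-to-right partition is optimal for every $x$. A phrase can always absorb a following free gap. So each phrase of this partition either begins with a forced gap or follows a special gap. Therefore $0\leq c_\beta(x)-\Phi(\Gamma_\beta,x)\leq7n$, and the same holds for $\sigma\beta$.
\end{proof}

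\begin{lemma}
\label{lem:machine}
There is a finite automaton $\calM$, with transitions labelled by braids and some transitions flagged, whose accepting paths are in bijection with $B_n$ and have the following properties. The transitions of the path of $\beta$ correspond, from left to right, to a set of gaps of $\Gamma_\beta$ that includes all special and forced gaps. The flagged transitions correspond to the ticks. The product of $\omega_0$ and of the labels up to a gap is the value of $\omega_\beta$ just after that gap.
\end{lemma}

\begin{proof}
Apply $\beta^{-1}$, so that the ray system becomes $\Gamma_\varepsilon$. The axis becomes a simple path from $-1$ to $\infty$ that visits each mobile puncture once. Tightness says that none of its gaps joins a side to itself, or a puncture to one of its own rays. Conversely, each such path, up to isotopies preserving $\Gamma_\varepsilon$, comes from a unique braid. The automaton draws these paths, starting from $-1$.

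\emph{States.} The gaps drawn so far cut the regions into \emph{cells}. A cell is \emph{thin} if it is a rectangle between two gaps of the same type. We \emph{list} the cells that are not thin, and the cell that the path is about to enter. Subdivide the rays at all points reached so far, and call \emph{doors} the edges of listed cells that lie on rays. If we leave a listed cell through a door and cross unlisted cells from end to end, we reach another door, its \emph{mate}.

The state records the listed cells as polygons, with the sides, banks and marked points on their boundaries. It also records the mating of the doors, the position of the tip of the path, and the set of visited punctures. A gap that borders a non-thin cell has a marked endpoint or is outermost among the gaps of its type. So the listed cells have a bounded number of edges in total, and there are finitely many states.

\emph{Transitions.} A transition draws one gap in the current cell, subject to the tightness rule. If the gap ends at an unvisited puncture, the transition also chooses the corner through which the path leaves it; this corner is in a listed cell. If it ends at $\infty$, we accept, provided that all punctures have been visited. If it ends on a door, tightness forces the path to cross unlisted cells, by free gaps, until it reaches the mate. The door and its mate are then cut in two. The halves on the left of the path become mates, and so do those on the right.

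In each case the current polygon is cut in two by the new gap. We then erase each cell that should no longer be listed, and mate the mates of its two doors. Both the available choices and their effects depend only on the state.

\emph{Flags and labels.} The new gap has a source on a given side exactly when it cuts off a thin cell on that side, and the source is the opposite edge of this cell. We add to the state the side of the current phrase, and the set of edges of listed cells that are forced gaps of this phrase. A forced gap is a tick exactly when there has been no forced gap since the last special gap, or its side differs from the recorded one, or its source is in the recorded set. So ticks can be flagged.

A gap ends at a record of $u_j$ exactly when $q_j$ is unvisited and the gap ends on the segment of $u_j$ adjacent to $q_j$. Such a gap is not free. Finally, we add to the state the order of the final points of $\bt_x$ and the half-planes from which they are reached. At a record or a puncture, the point concerned becomes the rightmost one. At a record, it is reached from above if and only if the ray comes from the left of the path. As observed before Lemma~\ref{lem:clock}, these data determine the change in $\omega_\beta$, which we take as the label.
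\end{proof}

\begin{theorem}
\label{thm:sync}
For every $n\geq2$, the words $\RNF(\beta)$ can be cut into consecutive, possibly empty, blocks of bounded length, so that the resulting words over the finite alphabet of blocks form a regular and synchronously left automatic normal form.
\end{theorem}

\begin{proof}
Consider the shuffles of a relaxation normal word with an accepting path of $\calM$. After a prefix of such a shuffle, let $a$ be the product of the letters read, and let $b$ be the product of $\omega_0$ and of the labels read. Call the shuffle \emph{good} if $\dist(a,b)\leq3n+1$ after every prefix, and $a=b$ at the end. By Theorem~\ref{thm:regular}, the good shuffles form a regular language, since $a^{-1}b$ ranges over a finite set.

Every braid has a good shuffle. Indeed, place the letter $\alpha_s^{-1}$ at $x_s$, place each transition at the right endpoint of its gap, read them from left to right, and apply Proposition~\ref{pro:tether}.

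Given a good shuffle, cut its normal word at the flagged transitions. Let $\omega_k$ be the value of $\omega_\beta$ just after the $k$-th tick, or $\beta$ if there are fewer than $k$ ticks. The forced gaps strictly between two consecutive ticks lie in one phrase. By Lemma~\ref{lem:onerecord}, $\omega_\beta$ thus changes at most $n+1$ times between $\omega_k$ and $\omega_{k+1}$. During a block, $a$ therefore stays in a ball of bounded radius. Distinct prefixes of a normal word represent distinct braids, so the blocks have bounded length. We obtain a regular language of block words, and the first $k$ blocks of such a word represent a braid within distance $3n+1$ of $\omega_k$.

Let $\omega'_k$ be the corresponding braids for $\sigma\beta$. Choose $x$ just after the $k$-th tick of $\beta$, or very large if that tick is the last one or does not exist. Then $\omega_k=\omega_\beta(x)$. By Proposition~\ref{pro:tether} and~\eqref{eq:travel}, $\sigma\omega_k$ is at bounded distance from $\omega_{\sigma\beta}(\varphi(x))$. By Lemma~\ref{lem:clock}, the latter is a bounded number of ticks away from $\omega'_k$, hence at bounded distance from it. This is the synchronous fellow traveller property.

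It remains to keep one word for each braid. Two block words of the same braid have the same length and stay at bounded distance. So a finite automaton reading two block words in parallel can test whether they represent the same braid. The lexicographically least block words therefore form a regular language, as in~\cite[Theorem~2.5.1]{ECHLPT}.
\end{proof}

\section{The Factor $n$ Cannot Be Avoided}
\label{sec:sharp}

Let $K_n$ be the least constant such that $|\RNF(\beta)|\leq K_n|\beta|$ for all $\beta\in B_n$. To bound it from below, we let one puncture drag many rays along a zigzag.

\begin{proposition}
\label{pro:zigzag}
Let $n=m+r$, with $m\geq3$ and $r\geq1$, and let
\[\beta=(\sigma_m\cdots\sigma_{n-1})(\sigma_{n-1}\cdots\sigma_m)\,\sigma_{m-1}\sigma_{m-2}^{-1}\sigma_{m-3}\cdots\sigma_1^{\pm1},\]
where the last $m-1$ exponents alternate. Then $|\RNF(\beta)|\geq(m-2)r$.
\end{proposition}

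\begin{proof}
This braid takes the $m$-th puncture over the last $r$ punctures and back under them. It then takes it alternately under and over the remaining ones, until it is leftmost. In the final configuration, let $I_k=(p_k,p_{k+1})$ for $k<n$, and let $I_n=(p_n,1)$.

Fix $j>m$. The moving puncture crosses each of $u_j$ and $d_j$ once, and drags it along the rest of its path. Hence the image of $d_j$ crosses $I_{m-1},I_{m-2},\dots,I_2$, then $I_0$ and $I_1$ in some order, then $I_2,\dots,I_{m-1}$. The image of $u_j$ does the same, with one more crossing of $I_n$ at the end, and one at the beginning if $j<n$. Both first reach $I_{m-1}$ from below. No two consecutive crossings lie in the same interval, and the first interval crossed is not adjacent to $q_j=p_j$. These are therefore the crossings of the tight rays.

Let $2\leq k\leq m-1$, and take $x$ just to the left of $p_{k+1}$, so that $x\notin Z_j$. The rays $u_j$ and $d_j$ first meet $(-\infty,x]$ on chords contained in $I_k$, and they arrive from the same half-plane. These chords separate $q_j$ from the two banks, so every tether of $q_j$ at $x$ ends on a chord. By Lemma~\ref{lem:landing}, it ends on one of these first chords, and arrives from that same half-plane.

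Case (ii) of Lemma~\ref{lem:trajectory} is thus excluded, and some relaxation step puts the puncture of $Z_j$ in $I_k$. Distinct pairs $(j,k)$ give distinct steps.
\end{proof}

\begin{theorem}
For every $n\geq2$, we have $n/11\leq K_n\leq127n$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:short}. Since $K_n\geq1$, we may assume that $n\geq11$. Take $r=\lfloor n/2\rfloor-1$ in Proposition~\ref{pro:zigzag}, so that $m-2\geq r$. Then
\[K_n\geq\frac{(m-2)r}{2r+m-1}\geq\frac{r^2}{3r+1}\geq\frac r4\geq\frac{n-3}8\geq\frac n{11}.\qedhere\]
\end{proof}

\section{Variants of the Relaxation Algorithm}
\label{sec:variants}

Apart from Theorem~\ref{thm:regular}, nothing above depends on which of the two arcs adjacent to the rightmost bigon is followed. The bounds $127n|\beta|$ and $6n+2$ therefore hold for any rule for making this choice. They hold in particular for the \emph{simple right normal form} of~\cite[Section~7]{Juge}, which always follows the arc at the left endpoint.

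The choice of the puncture matters much more. Consider the following two greedy rules.
\begin{enumerate}
\item The \emph{right covered normal form}~\cite[Section~7]{Juge} slides a mobile puncture with as many caps as possible. Jugé suggested that its words are likely to be short.
\item \emph{Wiest's standard algorithm}~\cite[Section~2]{W02} considers all moves of one puncture through a half-plane that avoid the curves, and makes one that minimizes the norm after tightening. (His diagrams consist of $\calL_1,\dots,\calL_{n-1}$ viewed in $S$, and his complexity differs from the norm by a constant.) Conjecture~3.1 of~\cite{W02} states that, for each $n$, the output length is linearly bounded by the input length.
\end{enumerate}

Wiest had noted that non-greedy relaxation can be exponentially slow, and Artin combing is known to produce exponentially long words (see~\cite{GMS}). We force both greedy rules to comb a single strand, by keeping the other punctures in groups so that they have few caps.

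Let $n\geq7$, and call \emph{tubes} the three segments $[p_2,p_3]$, $[p_4,p_5]$ and $[p_6,p_n]$. Let $\calC$ be the class of laminations obtained from the trivial one by pushing the first puncture $q_1$ to a point of $(-1,1)$, along a path that avoids the tubes and the half-lines $(-\infty,-1]$ and $[1,+\infty)$.

\begin{lemma}
\label{lem:greedy}
On a non-trivial tight lamination of $\calC$, both greedy rules move $q_1$ along a path that avoids the tubes. The result is again in $\calC$.
\end{lemma}

\begin{proof}
The tubes cut $(-1,1)$ into four intervals. Up to homotopy, the path of $q_1$ is a non-empty sequence of moves through alternating half-planes, each joining two different intervals. We make these moves one by one. For each of them, we choose the path and its endpoint in the target interval $I$ so as to cross as few arcs as possible. No crossed arc then has an endpoint in $I$, since otherwise we could stop at that arc and follow it to $I$. The move replaces each crossed arc by two arcs leading to $I$, joined by a cap of $q_1$ in the opposite half-plane.

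We claim that after each move the lamination is tight, and $q_1$ has at least two caps, lying in the half-plane opposite to the move. Indeed, by induction, any former caps of $q_1$ lie in the half-plane of the move, so they are all crossed. Every uncrossed arc thus still covers a puncture. Every new arc is a cap, or leaves $I$ and so covers a puncture at one end of $I$. This proves tightness. The number of caps does not decrease, and the first move creates at least two because it crosses $\calL_1$ and $\calL_2$. The claim follows.

No crossing is created on the tubes. Hence two consecutive punctures of a tube are separated by exactly one crossing, which belongs to a curve $\calL_j$ with $j\geq2$. So $Z_1$ avoids the tubes, and every move of $q_1$ that avoids the curves keeps us in $\calC$. Moreover, every other mobile puncture has at most one cap. The first rule therefore moves $q_1$.

For the second rule, undoing the last move of $q_1$ decreases the norm by at least $4$. We check that moving another puncture $p$ decreases it by at most $2$. If $p$ has no cap, the lamination stays tight. Otherwise $p$ leaves through the half-plane opposite to its only cap, and we merge this cap with its two adjacent arcs. If these arcs are nested, the merged arc covers the new position of $p$. If they are not, it covers the punctures that they covered. In both cases the result is tight, and two crossings have been removed. So the second rule also moves $q_1$.
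\end{proof}

\begin{theorem}
\label{thm:greedy}
For each $n\geq7$, there are braids $\eta_k\in B_n$ with $|\eta_k|=O(k)$ on which both greedy rules make at least $8^k/3$ moves, however ties are broken. In particular, Wiest's conjecture is false.
\end{theorem}

\begin{proof}
Let $F=\langle a,b,c\rangle$ be the fundamental group of the complement of the tubes, based at $p_1$, with the basis dual to three vertical half-lines rising from the tubes. Pushing the first puncture embeds $F$ in $B_n$~\cite{Birman}. Conjugation by a pure braid of the three tubes acts on $F$ by Artin's automorphisms. In particular, some such braid $\psi$ induces the automorphism obtained by applying three times the pair of substitutions
\[(a,b,c)\mapsto(aba^{-1},a,c),\qquad\text{then}\qquad(a,b,c)\mapsto(a,c,c^{-1}bc).\]
Let $(a_k,b_k,c_k)$ be the triple obtained after $3k$ such pairs, and let $\eta_k=a_kb_k$. This braid is the conjugate of $ab$ by $\psi^k$, so $|\eta_k|=O(k)$.

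Let $a$, $b$ and $c$ act on $\RR$ as the reflections with centres $-1$, $0$ and $1$. Each triple above then acts by three reflections. If $(y,z)$ are the differences between their consecutive centres, the two substitutions replace $(y,z)$ by $(y,y+z)$ and by $(y+z,z)$, respectively. Each pair thus at least doubles $y$, and $\eta_k$ acts as a translation of length at least $2\cdot8^k$. A generator increases the distance to $0$ by at most $2$. So $\eta_k$ has length at least $8^k$ in $F$.

The lamination of $\eta_k$ belongs to $\calC$. By Lemma~\ref{lem:greedy}, both rules move only $q_1$, avoiding the tubes, until the lamination is trivial. These moves form a loop that represents $\eta_k^{-1}$ in $F$. Up to homotopy, each move crosses each of the three half-lines at most once, so it contributes at most three letters.
\end{proof}

For $n\geq9$, the same conclusion holds for the $\sigma_1$-consistent version of Wiest's algorithm. Place $\eta_k$ on the last $n-2$ strands and multiply it by $\sigma_1$. The first two punctures then have at most one cap each. The moves above remain allowed, since they do not involve $\sigma_1$ and keep the braid $\sigma_1$-positive.

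We do not know whether the greedy rules give short words for $4\leq n\leq6$. We have also made no attempt to optimize the constant $127$, and it would be interesting to know whether $K_n/n$ converges.

\end{document}
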